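# Complete Long-Distance Expansion of the Pair Distribution Function of One-Dimensional Hard-Sphere Fermi and Bose Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state pair distribution function of $N$ hard spheres on a ring is expanded to all orders in the inverse distance, at every density below close packing, with error bounds independent of $N$. The leading terms prove the Luttinger-liquid formula for this system. The corrections are explicit and contain logarithms.

## I. Introduction

One-dimensional hard spheres are among the few strongly interacting quantum fluids with an explicit ground state. In this paper we determine the long-distance behavior of their pair distribution function.

Take $N$ particles of diameter $a$ on a ring of length $L$, with $\rho=N/L$. The mean number of particles at counterclockwise distance between $r$ and $r+dr$ from a given particle is $\rho D(r)\,dr$. Since $D(r)=D(L-r)$, it suffices to treat $r\le L/2$. We write

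$$\eta=\rho a,\quad \kappa=1-\eta,\quad x=\rho r,\quad \theta=\frac{\pi x}{N},\quad X=2N\sin\theta,\quad c=\cos\theta. \tag{1}$$

In the thermodynamic limit $X=2\pi x$ and $c=1$.

Wei and Yang [1] expressed $D$ as a sum of $N-1$ multiple integrals over gap variables and located its singular points. Gamayun and Panfil [2] gave a Fredholm-determinant form in the thermodynamic limit, also for nonzero time and temperature. They named the derivation of Luttinger-liquid theory from it as an open direction. That theory [3,4] predicts

$$D(r)\approx 1-\frac{2\kappa^2}{X^2}+2\sum_{m\ge1}A(m\kappa)\,\frac{\cos 2\pi mx}{X^{2m^2\kappa^2}}. \tag{2}$$

Assuming this form, Kiedrzyński, Witkowska and Panfil [5] obtained the amplitudes from form factors. In terms of the Barnes function $G$, their result is

$$A(\nu)=\left[\frac{\pi\nu\,\mathcal G(\nu)}{\sin\pi\nu}\right]^2=[G(2+\nu)G(2-\nu)]^2,\qquad \mathcal G(\nu)=G(1+\nu)G(1-\nu). \tag{3}$$

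Our main result, Theorem 2, proves (2) from the wave function and gives every correction to it, uniformly in $N$. The corrections contain powers of $\log X$. At every $0<\eta<1$, the first correction decays more slowly than the $X^{-2}$ term or the second harmonic of (2).

The proof needs the counting statistics of free fermions to all orders. The leading Fisher–Hartwig terms are known [6,7], as is the general structure of the series for $N=\infty$ [8]. A complete expansion, periodic in the counting parameter, was conjectured in [8,9] for $N=\infty$ and in [10] for finite $N$. Related Fourier series occur for Painlevé tau functions [11]. Theorem 1 proves this expansion for free fermions, in a form that covers both cases uniformly.

Throughout, $\partial=(2\pi)^{-1}d/dx$ at fixed $N$, so that

$$\partial X=c,\qquad \partial c=-(1-c^2)/X. \tag{4}$$

The sign $\sim$ means that, for each $M$, every sufficiently long truncation of the series has error $O(x^{-M})$ as $x\to\infty$.

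## II. Fermions with $a=0$

### A. Generating function for free fermions

In units of $1/\rho$ the ring has length $N$, and $|\Psi|^2\propto\prod_{i<j}\sin^2[\pi(x_i-x_j)/N]$. For fermions we take $N$ odd, but the arguments below apply to this distribution for every $N\ge2$.

For $1\le k\le N-1$, let $p_k(x)$ be the probability density of the sum of $k$ consecutive gaps. It is the function $F_{k-1}$ of [1]. It vanishes outside $[0,N]$ and satisfies $p_k(x)=p_{N-k}(N-x)$. For other integers $k$ put $p_k=0$.

Let $n$ be the number of particles in an arc of length $x$, and let $z=e^{2\pi i\nu}$. The standard formula for a Slater determinant [12] gives

$$E=\langle z^{n}\rangle=\det[1-(1-z)K_{x,\theta}],\qquad K_{x,\theta}(u,v)=\frac{\theta\sin\pi x(u-v)}{\pi\sin\theta(u-v)} \tag{5}$$

on $L^2(0,1)$. Differentiating with respect to both ends of the arc places a particle at each end. Hence $d^2E/dx^2=(1-z)^2\sum_k z^{k-1}p_k(x)$. With $f=e^{-2\pi i\nu x}E$, this reads

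$$\Pi(x,\nu):=\sum_k p_k(x)\,e^{2\pi i\nu(k-x)}=\frac{\pi^2}{\sin^2\pi\nu}\,(\nu-i\partial)^2f. \tag{6}$$

We now treat $x$ and $\theta$ as independent variables. By (5), $f(x,\theta,\nu)$ is entire in $x$, even in $\theta$, and holomorphic on

$$\Omega=\{(\theta,\nu)\in\mathbb C^2:\ |\mathrm{Re}\,\theta|<\pi\}.$$

We shall expand $f$ on the set $I=i[1,2]\times i[1,2]$, where $N=\pi x/\theta$ is imaginary, and then continue the expansion to $\Omega$.

### B. A power bound

We claim that for each compact $Q\subset\Omega$ there is a constant $C$ with

$$|f(x+\delta,\theta,\nu)|\le(2+x)^C\qquad(x\ge0,\ \delta\in\mathbb C,\ |\delta|\le2,\ (\theta,\nu)\in Q). \tag{7}$$

The sine kernel $K=K_{x,0}$ satisfies $0\le K\le1$ and $\mathrm{tr}\,K=x$. Moreover

$$\mathrm{tr}(K-K^2)=\int_0^x\!du\int_{v\notin[0,x]}\!dv\;\frac{\sin^2\pi(u-v)}{\pi^2(u-v)^2}=O(\log(2+x)).$$

Let $\mathsf P$ be its spectral projection for $[\frac12,1]$. The trace norm obeys $\|K-\mathsf P\|_1\le2\,\mathrm{tr}(K-K^2)$. In particular $\mathrm{rank}\,\mathsf P=x+O(\log(2+x))$.

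With $y=u-v$, the kernel of $K_{x+\delta,\theta}-K$ is

$$\sin(\pi xy)\left[\frac{\theta\cos\pi\delta y}{\pi\sin\theta y}-\frac1{\pi y}\right]+\cos(\pi xy)\left[\frac{\theta\sin\pi\delta y}{\pi\sin\theta y}\right].$$

Both brackets are smooth near $-1\le y\le1$, uniformly in $\theta$ and $\delta$. After a smooth cutoff, each is an absolutely convergent Fourier integral of rank-one kernels, so it has bounded trace norm. The factors $e^{\pm i\pi xy}$ act by unitary conjugation. Thus $\|K_{x+\delta,\theta}-\mathsf P\|_1=O(\log(2+x))$.

Finally,

$$E=z^{\mathrm{rank}\,\mathsf P}\det\!\big[1-(1-z)(1-\mathsf P+z^{-1}\mathsf P)(K_{x+\delta,\theta}-\mathsf P)\big].$$

The inequality $|\det(1+\mathsf B)|\le e^{\|\mathsf B\|_1}$ now gives (7).

Take $\nu=\pm i/2\pi$ in (6), and use (7) with Cauchy's estimates. Since $p_k\ge0$, we get

$$p_k(s)\le(2+s)^C\,e^{-|k-s|} \tag{8}$$

for $0\le s\le3N/4$, with an absolute constant $C$. The symmetry of $p_k$ extends (8) to all $s\ge0$.

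### C. Continuation of asymptotic series

For each compact $Q\subset\Omega$ there are a compact $Q'\subset\Omega$ and a number $0<\omega<1$ such that

$$\max_Q|F|\le\big(\max_I|F|\big)^{\omega}\big(\max_{Q'}|F|\big)^{1-\omega} \tag{9}$$

for all holomorphic $F$. This is the two-constants theorem [13] for a rectangle slit along $i[1,2]$, applied first in $\theta$ and then in $\nu$.

**Lemma.** *Let $F_x$ be holomorphic on $\Omega$ and bounded by a power of $x$ on each compact set. Suppose $F_x\sim\sum_{j\ge0}a_jx^{-j}$ uniformly on $I$. Then the $a_j$ extend holomorphically to $\Omega$, and the expansion holds uniformly on compact subsets of $\Omega$.*

*Proof.* Let $Q$ be a product of rectangles with $I$ in its interior. Choose numbers $d_0,\dots,d_{M-1}$ with $\sum_kd_k2^{-kj}=\delta_{j0}$ for $0\le j<M$, and put $F_x^*=\sum_kd_kF_{2^kx}$.

Then $F_x^*=a_0+O(x^{-M})$ on $I$. On $Q'$ we have $F_x^*=O(x^C)$, with $C\ge0$ independent of $M$. For large $M$, (9) gives $F^*_{2x}-F^*_x=O(x^{-1})$ on $Q$. Hence $F^*_{2^n}$ converges uniformly on $Q$, and its limit extends $a_0$. Extensions for different $Q$ agree by the identity theorem. Repeating the argument for $x(F_x-a_0)$, and so on, extends every $a_j$.

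Now apply (9) to $F_x-\sum_{j<M}a_jx^{-j}$. This remainder is $O(x^{C-\omega M})$ on $Q$, and $M$ is arbitrary. ∎

### D. Expansion for imaginary $N$

Let $(\theta,\nu)\in I$ and let $x$ be large. Put

$$\theta=iR/2,\qquad t=e^{2i\theta}=e^{-R}<\tfrac14,\qquad\lambda=\pi x/R,\qquad N=-2i\lambda.$$

Stretching $(0,1)$ to $(0,R)$ turns $K_{x,\theta}$ into convolution with $\sin\lambda y/[2\pi\sinh(y/2)]$. The Fourier transform of this function is $\sinh2\pi\lambda/(\cosh2\pi k+\cosh2\pi\lambda)$.

In the determinant (5) we replace $1-z$ by

$$\gamma=\frac{\cosh2\pi\lambda-\cosh2\pi(\lambda+i\nu)}{\sinh2\pi\lambda}=1-z+O(e^{-4\pi\lambda}).$$

By (7) and Cauchy's estimate in $\nu$, this changes $f$ by an exponentially small amount. With $\zeta=ik$, the symbol of $1-\gamma K_{x,\theta}$ is

$$\phi=\frac{\cos2\pi\zeta+\cos\pi(N+2\nu)}{\cos2\pi\zeta+\cos\pi N}=\phi_+\phi_-,\qquad
\phi_-(\zeta)=\phi_+(-\zeta)=\prod_\pm\frac{\Gamma(\frac12+\zeta\pm\frac N2)}{\Gamma(\frac12+\zeta\pm(\frac N2+\nu))}. \tag{10}$$

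For real $k$, $\phi$ is even and positive, and $\phi-1$ is a Schwartz function. The factor $\phi_-$ is holomorphic and nonzero for $\mathrm{Re}\,\zeta\ge0$, and tends to 1 at infinity there.

For such symbols, Basor and Chen [14] proved the following form of the Borodin–Okounkov–Geronimo–Case identity [15]:

$$\det(1-\gamma K_{x,\theta})=e^{R\ell(0)}\,Z\,\det(1-W^2),\qquad \log Z=\int_0^\infty y\,\ell(y)^2\,dy. \tag{11}$$

Here $\ell$ and $w$ are the inverse Fourier transforms of $\log\phi$ and $\phi_-/\phi_+-1$. The operator $W$ has kernel $w(R+y+y')$ on $L^2(0,\infty)$. Basor and Chen also computed $\ell$ and $w$ for this kernel at $\gamma=1$, and we follow their calculation.

**The prefactor.** The zeros and poles of (10) give

$$\ell(y)=\frac{\cosh(Ny/2)-\cosh[(N/2+\nu)y]}{y\sinh(y/2)},\qquad e^{R\ell(0)}=e^{2\pi i\nu x}\,t^{\nu^2}.$$

With $[b]=\cosh by-1$, the square of the numerator is $\frac12[N]+\frac12[N+2\nu]-[N+\nu]-[\nu]$. We use

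$$\sinh^{-2}(y/2)=4\sum_{j\ge1}je^{-jy},\qquad\int_0^\infty[b]\,e^{-jy}\,\frac{dy}{y}=-\frac12\log\Big(1-\frac{b^2}{j^2}\Big).$$

The Weierstrass product for $G$ then gives

$$Z=\frac{\mathcal G(\nu)^2\,\mathcal G(N+\nu)^2}{\mathcal G(N)\,\mathcal G(N+2\nu)}=:\mathcal G(\nu)^2\,|N|^{-2\nu^2}\hat Z. \tag{12}$$

On the imaginary axis, Stirling's series yields $(\log\mathcal G)''(b)\sim\log(-b^2)+\frac1{6b^2}+\cdots$. Put $b=N+\nu_1+\nu_2$ and integrate $\nu_1$ and $\nu_2$ from $0$ to $\nu$. The result is

$$\log\hat Z\sim-\frac{2\nu^3}{N}+\frac{7\nu^4-\nu^2}{6N^2}+\cdots, \tag{13}$$

where every coefficient is a polynomial in $\nu$ divisible by $\nu^2$.

**The determinant.** In $\mathrm{Re}\,\zeta>0$, the function $\phi_-/\phi_+=\phi_-^2/\phi$ has simple poles at $\beta_n^\pm=n+\frac12\pm(\frac N2+\nu)$, $n\ge0$. On the lines $\mathrm{Re}\,\zeta=0,1,2,\dots$, the function $\phi_-^2/\phi-1$ is uniformly bounded in $L^2$. Shifting the contour therefore gives $w(y)=\sum_{n,\pm}w_n^\pm e^{-\beta_n^\pm y}$ for $y>0$, with

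$$w_n^\pm=\mp\frac{\sin\pi\nu\,\sin\pi(N+\nu)}{\pi\sin\pi(N+2\nu)}\left[\frac{\Gamma(n+1\pm\nu)\,\Gamma(n+1\pm(N+\nu))}{n!\;\Gamma(n+1\pm(N+2\nu))}\right]^2. \tag{14}$$

Put $u_\pm=w_0^\pm e^{-\beta_0^\pm R}$, $\epsilon=1/N$ and $\xi_\pm=\epsilon u_\pm$. By Stirling's series, $u_\pm$ is $e^{\pm i\pi x}x^{\mp2\nu}$ times an asymptotic series in $1/x$. Since $\nu$ is imaginary, $\xi_\pm=O(1/x)$. The reflection formula for $\Gamma$ gives

$$q:=u_+u_-=-\nu^2t\left(\frac{N+\nu}{N+2\nu}\right)^2. \tag{15}$$

The series for $w$ writes $W$ as a sum of rank-one operators. By cyclicity of the determinant, $W$ may be replaced by the matrix with entries $2^{n-m}w_n^\alpha e^{-\beta_n^\alpha R}/(\beta_n^\alpha+\beta_m^{\alpha'})$, where $\alpha,\alpha'=\pm$. Conjugating by $\mathrm{diag}(u_+,1)$, we obtain

$$\det(1-W^2)=\Delta:=\det(1-\mathsf M^2),\qquad \mathsf M=\begin{pmatrix}\xi_+U_+&V_+\\ qV_-&\xi_-U_-\end{pmatrix}. \tag{16}$$

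The blocks are

$$(U_\pm)_{nm}=\frac{\pm\,b_n^\pm(2t)^n2^{-m}}{1+[2\nu\pm(n+m+1)]\epsilon},\qquad (V_\pm)_{nm}=\frac{b_n^\pm(2t)^n2^{-m}}{n+m+1},$$

$$b_n^\pm=\frac{w_n^\pm}{w_0^\pm}=\prod_{j=1}^n\Big(1\pm\frac\nu j\Big)^2\Big(1-\frac{\nu\epsilon}{1+(2\nu\pm j)\epsilon}\Big)^2.$$

Regard $\xi_\pm,q,t,\epsilon$ for the moment as independent, with $|t|<\frac14$ and with $\epsilon$ small and imaginary. The denominators containing $\epsilon$ have real part at least $\frac12$. So the $k$th $\epsilon$-derivative of each entry is $O\big((1+n+m)^{C_k}(3/4)^n2^{-m}\big)$, which is summable. The blocks are thus smooth in $\epsilon$ in trace norm, including at $\epsilon=0$. It follows that $\Delta$ is smooth in $\epsilon$ and holomorphic in $\xi_\pm,q,t$.

Conjugation by $\mathrm{diag}(1,-1)$ shows that $\Delta$ is unchanged when both $\xi_\pm$ change sign. Apply Taylor's theorem in $(\xi_+,\xi_-,\epsilon)$ and substitute $\xi_+\xi_-=q\epsilon^2$. This gives

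$$\Delta\sim\Delta_0+\sum_{n\ge1}\big(\xi_+^{2n}\Delta_n+\xi_-^{2n}\Delta_{-n}\big), \tag{17}$$

where each $\Delta_n$ is a formal power series in $\epsilon$ with coefficients holomorphic in $q$ and $t$.

At $q=0$ we have $\Delta=\prod_\pm\det(1-\xi_\pm^2U_\pm^2)$, which has no $\xi_+\xi_-$ term. Hence $\Delta_0=1-2q\,\mathrm{tr}(V_+V_-)+O(q^2)$. After inserting (15),

$$\Delta_0=1-2q+O(t^2). \tag{18}$$

Row $n$ of each block carries the factor $t^n$, so only a finite matrix contributes at any order in $t$. The Taylor coefficients of $\Delta_0-1$ in $(t,\epsilon)$ are therefore polynomials in $\nu$. They are divisible by $\nu^2$ because $q$ is.

Combining (11), (13) and (17), we have, uniformly on $I$,

$$f\sim\sum_{j\ge0}\ \sum_{|n|\le j/2}a_{nj}(\theta,\nu)\,e^{2\pi inx}\,x^{-2\nu^2-4n\nu-j}. \tag{19}$$

On $I$ we also have $X=|N|\,t^{-1/2}(1-t)$. The terms with $n=0$ thus form the series

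$$\mathcal G(\nu)^2X^{-2\nu^2}S,\qquad S=(1-t)^{2\nu^2}\hat Z\Delta_0=\sum_{j\ge0}S_j(t,\nu)\,N^{-j}. \tag{20}$$

### E. Return to real $N$

Choose a Schwartz function $\psi$ such that $\int\psi(y)e^{-2\pi i\mu y}dy$ equals 1 near $\mu=0$ and vanishes for $|\mu|\ge\frac12$. Define

$$g_n(x,\theta,\nu)=\int_1^\infty\psi(x-y)\,e^{2\pi in(x-y)}f(y,\theta,\nu)\,dy.$$

These functions are holomorphic on $\Omega$ and have three properties.

(i) $g_n(x,\theta,\nu)=e^{2\pi inx}g_0(x,\theta,\nu+n)$, because $E$ has period 1 in $\nu$.

(ii) On compact sets $g_n=O(x^C)$, with $C$ independent of $n$, by (7).

(iii) On $I$, the expansion of $g_n$ consists of the terms of (19) with index $n$. Indeed, Taylor expansion of $y^b$ about $x$ gives $\int_1^\infty\psi(x-y)e^{2\pi iky}y^b\,dy=\delta_{k0}x^b+O(x^{-M})$ for every integer $k$ and every $M$.

By (ii) and (iii), the Lemma applies to $x^{2\nu^2}g_0$. So the $a_{0j}$ extend to $\Omega$, and $g_0\sim\sum_ja_{0j}x^{-2\nu^2-j}$ there.

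Next, $f-\sum_{|n|\le J}g_n$ is $O(x^{8-2J})$ on $I$. On $Q'$ it is $O(x^C)$ with $C$ independent of $J$. By (9), it is smaller on $Q$ than any prescribed power of $x$ once $J$ is large. Using (i), we get

$$f\sim\sum_{n\in\mathbb Z}\sum_{j\ge0}a_{0j}(\theta,\nu+n)\,e^{2\pi inx}\,x^{-2(\nu+n)^2-j}, \tag{21}$$

uniformly on compact subsets of $\Omega$.

This expansion may be differentiated. Replace $x$ by $x+\delta$ in a truncation error. By (7), the error is $O(x^C)$ for $|\delta|\le2$, with $C$ independent of the truncation. The two-constants theorem carries its smallness from $-1\le\delta\le1$ to the disc $|\delta|\le1$. Cauchy's estimates then apply in all variables.

It remains to identify the coefficients. Fix $\nu\in i[1,2]$. Comparison of (19) and (20) gives

$$S_j(e^{2i\theta},\nu)=\Big(\frac\pi\theta\Big)^j\Big(\frac{2\pi\sin\theta}{\theta}\Big)^{2\nu^2}\frac{a_{0j}(\theta,\nu)}{\mathcal G(\nu)^2}. \tag{22}$$

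The right side is holomorphic in $|\mathrm{Re}\,\theta|<\pi$, apart from a pole of order at most $j$ at $\theta=0$. It has parity $(-1)^j$ in $\theta$. The left side is holomorphic in $t=e^{2i\theta}$ for $|t|<\frac14$.

By the identity theorem the right side has period $\pi$, so it is a function of $t$. This function is regular at $t=0$ and, by parity, at $t=\infty$. Its only pole is at $t=1$. Hence $S_j$ is a polynomial of degree at most $j$ and parity $(-1)^j$ in

$$\sigma=\frac{1+t}{1-t}=i\cot\theta.$$

Such a polynomial is determined linearly by its first $j+1$ Taylor coefficients in $t$. Thus $S_0=1$. For $j\ge1$, $S_j$ is also a polynomial in $\nu$, divisible by $\nu^2$. Equation (22) then extends to all $\nu$ by analyticity.

From (13), (15) and (18),

$$\log S=\log\hat Z+t\Big(-\frac{4\nu^3}{N}+\frac{10\nu^4}{N^2}+\cdots\Big)+O(t^2).$$

Degree and parity therefore force

$$\log S=-\frac{2\nu^3\sigma}{N}+\frac{\frac52\nu^4\sigma^2-\frac43\nu^4-\frac16\nu^2}{N^2}+\cdots.$$

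Since $\sigma/N=2ic/X$ and $N^{-2}=4(1-c^2)/X^2$, we have proved:

**Theorem 1. Uniformly on compact subsets of $\Omega$, with $X=2\pi x\sin\theta/\theta$,**

$$E\sim\sum_{n\in\mathbb Z}e^{2\pi i(\nu+n)x}\,T(\nu+n),\qquad T(\nu)=\mathcal G(\nu)^2X^{-2\nu^2}\sum_{j\ge0}\frac{P_j(\nu,c)}{X^j}. \tag{23}$$

**The expansion may be differentiated term by term. Here $P_0=1$, and the other $P_j$ are polynomials in $\nu$ and $c$, divisible by $\nu^2$.**

Each $P_j$ follows from (13), (16) and (20) by a finite calculation. The first two are

$$P_1=-4i\nu^3c,\qquad P_2=-(8\nu^6+10\nu^4)c^2-\tfrac23\nu^2(1+8\nu^2)(1-c^2). \tag{24}$$

### F. Functions $p_k$ for free fermions

Define the formal series

$$H(x,\nu)=\frac{\pi^2}{\sin^2\pi\nu}(\nu-i\partial)^2T(\nu)=A(\nu)\,X^{-2\nu^2}\sum_{j\ge0}\frac{h_j(\nu,c)}{X^j}. \tag{25}$$

By (4) and the divisibility in Theorem 1, the $h_j$ are polynomials. In particular

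$$h_0=1,\qquad h_1=4i\nu(1-\nu^2)c,\qquad h_2=-\tfrac23(1-\nu^2)\big[3-8\nu^2+\nu^2(5-12\nu^2)c^2\big]. \tag{26}$$

Also $h_3(0,c)=0$, because $P_1$ has no $\nu^2$ term.

Equations (6) and (23) give $\Pi\sim\sum_ne^{2\pi inx}H(x,\nu+n)$ on the circle $|\nu|=\frac34$. Both $\Pi$ and the terms of the series are entire in $\nu$. By the maximum principle the expansion also holds inside the circle.

Now $p_k(s)=\int_{-1/2}^{1/2}e^{2\pi i\nu(s-k)}\Pi(s,\nu)\,d\nu$, and the terms with different $n$ join into one integral along the real axis. Given an integer $M\ge1$, take $J\ge M$ sufficiently large. Let $\tilde H$ be the series (25) truncated at $j=J$, multiplied by a smooth compactly supported function of $\nu$ equal to 1 on $[-J-1,J+1]$. The range $|\nu|>J$ contributes $O(s^{-2J^2})$, so

$$p_k(s)=\int_{-\infty}^\infty e^{2\pi i\nu(s-k)}\tilde H(s,\nu)\,d\nu+O(s^{-M}). \tag{27}$$

This holds uniformly in $k$, $N$ and $1\le s\le3N/4$. In the same range,

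$$\partial_\nu^{\,b}\,\partial^{\,l}\tilde H(s,\nu)=O\big(s^{-2\nu^2-l}\log^b(2s)\big). \tag{28}$$

## III. Fermions with $a>0$

### A. Sum over neighbors

For $a>0$, the gaps are distributed like those of free fermions on a ring of length $\kappa L$ [1,16]. The distance to the $k$th neighbor is $ka$ plus the sum of $k$ gaps. Therefore

$$D(r)=\frac1\kappa\sum_kp_k(s_k),\qquad s_k=\frac{x-k\eta}{\kappa}. \tag{29}$$

This is Eq. (25) of [1], with the Jacobian $1/\kappa$ required by $\int_0^L\rho D\,dr=N-1$. See also Eq. (31) of [2].

Put $\tau_k=(x-k)/\kappa$. Then

$$s_k-k=\tau_k,\qquad s_k=x+\eta\tau_k.$$

By (8), $D$ is bounded for $x\le4$, uniformly in $N$. So let $4\le x\le N/2$.

The terms with $|\tau_k|>\sqrt x$ contribute $O(x^{-M})$, again by (8). There are $O(\sqrt x)$ other terms. For these $x/2\le s_k\le3x/2$, so (27) applies. Expand $\tilde H(x+\eta\tau_k,\nu)$ about $x$ through order $2M-1$. By (28) the remainder is $O(x^{-M})$. Hence

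$$D=\frac1\kappa\sum_{|\tau_k|\le\sqrt x}Y(\tau_k)+O(x^{1/2-M}),$$

where

$$Y(\tau)=\sum_{l<2M}\frac{(2\pi\eta\tau)^l}{l!}\int e^{2\pi i\nu\tau}\,\partial^l\tilde H(x,\nu)\,d\nu
=\int e^{2\pi i\nu\tau}\sum_{l<2M}\frac{(i\eta\,\partial_\nu\partial)^l}{l!}\tilde H(x,\nu)\,d\nu.$$

Repeated integration by parts and (28) give $Y(\tau)=O(|\tau|^{-b}\log^bx)$ for every positive integer $b$. We may therefore restore all integers $k$ to the sum, at a cost $O(x^{-M})$. Since $Y$ is a Schwartz function, Poisson summation applies:

$$D=\sum_{m\in\mathbb Z}e^{2\pi imx}\sum_{l<2M}\frac{(i\eta\,\partial_\nu\partial)^l}{l!}\tilde H(x,\nu)\Big|_{\nu=m\kappa}+O(x^{1/2-M}). \tag{30}$$

By (28), the terms affected by the cutoff are within the error.

Each $\partial$ lowers the power of $X$ by one, and each $\partial_\nu$ produces at most one factor $\log X$. We can therefore define $B_j$ by collecting powers of $X$ in

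$$\exp(i\eta\,\partial_\nu\partial)\,H(x,\nu)=\sum_{j\ge0}\frac{B_j(\nu,c,\log X)}{X^{2\nu^2+j}}. \tag{31}$$

Each $B_j$ is entire in $\nu$ and polynomial in $\eta$, $c$ and $\log X$. Its degree in $\log X$ is at most $j$. Since $M$ in (30) is arbitrary and $4x\le X\le2\pi x$, we arrive at the main result.

**Theorem 2. Let $0\le\eta<1$ and $M>0$. For $1\le x\le N/2$,**

$$D(r)=\sum_{\substack{m\in\mathbb Z,\ j\ge0\\ 2m^2\kappa^2+j\le M}}e^{2\pi imx}\,\frac{B_j(m\kappa,c,\log X)}{X^{2m^2\kappa^2+j}}+O(X^{-M}). \tag{32}$$

**The constant in the error depends only on $\eta$ and $M$. The coefficients are given by (25) and (31), and begin with**

$$B_0=A(\nu),\qquad B_1=ic\,\big[8\eta\nu^3A(\nu)\log X+4\nu(\kappa-\nu^2)A(\nu)-2\eta\nu^2A'(\nu)\big]. \tag{33}$$

As $N\to\infty$, each $p_k$ converges because (5) is holomorphic at $\theta=0$. By (8), $D$ converges too. So (32) also holds in the thermodynamic limit, with $X=2\pi x$ and $c=1$.

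As a check, take $\eta=0$. We have $A(0)=A(\pm1)=1$, and $A$ vanishes at all other integers. Also $h_1=h_2=0$ at $\nu=\pm1$. The computed terms thus give $1-2X^{-2}+2X^{-2}\cos2\pi x$, the exact free-fermion function.

### B. Logarithmic terms

The nonoscillating part of $D$ is $\sum_l(i\eta\partial)^lH_l$, where $H_l$ is the coefficient of $\nu^l$ in $H$. By (4), $\partial\log X=c/X$ and $\partial(c/X)=-X^{-2}$.

Using (26), the terms $l=0,1,2$ give $-2(1-2\eta+\eta^2)X^{-2}$. There is no term of order $X^{-3}$. At order $X^{-4}$, the logarithms come from $l=2,3,4$ and add up to $(-4\eta^2+8\eta^3-4\eta^4)(\partial^2X^{-2})\log X$. The nonoscillating part is therefore

$$1-\frac{2\kappa^2}{X^2}-8\eta^2\kappa^2(1+2c^2)\frac{\log X}{X^4}+O(X^{-4}). \tag{34}$$

By (33), the harmonics $\pm m$ together contribute, with $\nu=m\kappa$,

$$\frac{2A(\nu)}{X^{2\nu^2}}\left[\cos2\pi mx-8\eta\nu^3c\,\frac{\log X}{X}\,\sin2\pi mx\right]+O(X^{-2\nu^2-1}). \tag{35}$$

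The leading terms of (34) and (35) are those of (2).

For $0<\eta<1$ we have $A(\kappa)>0$, so $D$ has no expansion in oscillating pure powers. The logarithmic term with $m=1$ decays more slowly than $X^{-2}$ when $\kappa^2\le\frac12$. It decays more slowly than the second harmonic when $\kappa^2\ge\frac16$.

### C. Harmonics with vanishing amplitude

It was observed in [5] that $A(m\kappa)=0$ when $m\kappa$ is an integer $p\ge2$. Formula (2) then says nothing about the size of that harmonic.

The zero of $A$ at $p$ has order $2p-2$. By (31), $B_j$ vanishes at $\nu=p$ for all $j<2p-2$. For $\eta>0$, the first surviving term of the harmonics $\pm m$ is

$$2\cos(2\pi mx)\,\frac{(i\eta)^{2p-2}A^{(2p-2)}(p)}{(2p-2)!}\;\partial^{\,2p-2}X^{-2p^2}. \tag{36}$$

The harmonic is thus present, but its decay exponent jumps from $2p^2$ to $2p^2+2p-2$. For example, at $\rho a=\frac13$ we have $A''(2)=8$, and the third harmonic begins with $-\frac{64}9(1+8c^2)X^{-10}\cos6\pi x$.

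### D. Peaks of the structure factor

At wave number $2\pi m\rho$, $m\ge1$, the structure factor is $\mathcal S_m=1+2\int_0^{N/2}D\cos(2\pi mx)\,dx$. Because (32) is uniform in $N$, we may insert it here, with $M=2$.

The range $x\le1$ and the error term contribute $O(1)$. So does each oscillating term, after one integration by parts. The nonoscillating terms with $j\ge1$ have bounded integrals. With $\alpha=m^2\kappa^2$, what remains is $2A(m\kappa)\int_1^{N/2}X^{-2\alpha}dx$. Hence, as $N\to\infty$,

$$\mathcal S_m=\begin{cases}A(m\kappa)\,\dfrac{\Gamma(1-2\alpha)}{\Gamma(1-\alpha)^2}\,N^{1-2\alpha}+O(1),&\alpha<\frac12,\\[2mm] \pi^{-1}A(m\kappa)\log N+O(1),&\alpha=\frac12,\\[1mm] O(1),&\alpha>\frac12.\end{cases} \tag{37}$$

The exponent $1-2\alpha$ was inferred in [4] from Luttinger-liquid theory and Monte Carlo data. Equation (37) proves it, with the exact constant and a bounded error.

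## IV. Bosons with $a>0$

By Girardeau's mapping [17], the Bose ground state for odd $N$ is the modulus of the Fermi ground state. For even $N$, the same product of sines of the gap variables is invariant under cyclic relabeling and vanishes at contact. Elsewhere it is a positive solution of the free Schrödinger equation, so it is again the Bose ground state.

Section II did not use the parity of $N$. **Theorem 2 and Eqs. (34)–(37) therefore hold for hard-sphere bosons, for both odd and even $N$.**
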